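\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{openproblem}{Open Problem}

\newcommand{\done}{\hfill $\Box$ }
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{The Second Largest Number of Bent Components\\ of Monomial Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2018, Pott {\em et al.} proved that a function from $\F_{2^n}$ to itself, $n$ even, has at least $2^{n/2}$ components which are not bent. In 2021, Hu, Wang, Xie and Luo proved that, up to cyclotomic equivalence, the only monomial attaining this minimum is $x^{2^{n/2}+1}$.

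We show that every other monomial is far from the minimum, and we identify the next one. For all sufficiently large $n$, we prove that: 1) a monomial with at most $2^{0.77n}$ non-bent components is equivalent to $x^{2^{n/2}+1}$ or, if $4\mid n$, to $x^{2^{n/4}+1}$; 2) a monomial not equivalent to $x^{2^{n/2}+1}$ has at most $2^n-2^{3n/4}+2^{n/2}-2^{n/4}$ bent components, with equality only for the class of $x^{2^{n/4}+1}$. For exponents prime to $2^{n/2}+1$, we prove 2) in every even dimension $n\geq4$.
\end{abstract}

{\bf Key Words. }Bent component, monomial function, Gold exponent, Stickelberger's theorem, BCH bound, equidistribution.

%===========================================================================
\section{Introduction}\label{sec_intro}

Bent functions, which go back to Rothaus and Dillon \cite{Rothaus76,Dillon74}, are the Boolean functions in an even number of variables that lie farthest from all affine functions. Let $n=2k$, and let $Tr$ be the trace from $\F_{2^n}$ to $\F_2$. A function $f:\F_{2^n}\to\F_2$ is bent if
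$$\widehat f(\lambda)=\sum_{x\in\F_{2^n}}(-1)^{f(x)+Tr(\lambda x)}$$
equals $\pm2^k$ for every $\lambda\in\F_{2^n}$. The components of $F:\F_{2^n}\to\F_{2^n}$ are the $2^n$ functions $Tr(\alpha F(x))$, $\alpha\in\F_{2^n}$.

For a monomial $F(x)=x^d$, bent components are known in five families: the Gold exponents \cite{Gold68}, the Dillon exponents \cite{Dillon74}, the Kasami exponents \cite{DD04,LL08}, and the cubic exponents of Leander \cite{Leander06} and of Canteaut, Charpin and Kyureghyan \cite{CCK08}. It is not known whether there are others. We write $d\sim d'$ if $d\equiv2^id'\pmod{2^n-1}$ for some $i$. Equivalent exponents give the same number of bent components.

In 2018, Pott {\em et al.} showed that every $F$ has at least $2^k$ non-bent components, and asked whether $x^{2^k+1}$ is the only monomial with exactly $2^k$ \cite{PPMB18}. Zheng {\em et al.} reduced this question to exponents divisible by $2^k+1$ \cite{ZPKLL20}. In 2021, Hu, Wang, Xie and Luo answered it affirmatively \cite{HWXL21}, using the approach of Langevin and Leander through Stickelberger's theorem \cite{LL08}. Later work has considered other functions with exactly $2^k$ non-bent components \cite{AKMM20,XO23,XOZ26a}. In 2026, Xie, Ouyang and Zhang classified the binomials $x^a+x^b$ with this property \cite{XOZ26b}.

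These results all concern the case of equality. For monomials, the number of nonzero non-bent components is a multiple of $(2^n-1)/\gcd(d,2^n-1)$. Together with \cite{HWXL21}, this shows that the next possible value is at least about $2\cdot2^{n/2}$. We know of no earlier bound of a larger order of magnitude. The contributions of this paper are the following.
\begin{enumerate}
\item[1)] Let $n$ be sufficiently large. If $x^d$ has at most $2^{0.77n}$ non-bent components, then $d\sim2^{n/2}+1$, or $4\mid n$ and $d\sim2^{n/4}+1$ (Theorem \ref{thm_main}). Hence, if $d\not\sim2^{n/2}+1$, then $x^d$ has at most
$$2^n-2^{3n/4}+2^{n/2}-2^{n/4}$$
bent components, with equality if and only if $4\mid n$ and $d\sim2^{n/4}+1$ (Corollary \ref{cor_second}).
\item[2)] If $\gcd(d,2^{n/2}+1)=1$, the last bound and its case of equality hold for every even $n\geq4$ (Theorem \ref{thm_alln}).
\end{enumerate}
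The threshold for $n$ in 1) is effective but large, and we do not compute it. The known families suggest a stronger statement, which we do not prove: a monomial whose exponent is not a Gold exponent should have at most $\frac23(2^n-1)$ bent components.

We start from the Gauss sum expansion used in \cite{LL08,HWXL21}, and, as in \cite{HWXL21}, we mainly examine its coefficient at $\lambda^{2^k+1}$. The difficulty is that this coefficient is a sum of $\gcd(d,2^n-1)$ terms, which may cancel. We use the BCH bound to show that cancellation for most $\alpha$ forces the terms of least valuation to be densely spread. We then study these terms through the carries of a binary addition. At one point we use the minimum distance of Reed--Muller codes instead; it is applied to Walsh values in a similar way in \cite[Lemma 2.2]{XOZ26b}.

Section \ref{sec_pre} collects notation and known results, and Section \ref{sec_tools} develops the tools. Exponents with $\gcd(d,2^n-1)\mid 2^k+1$ are treated in Section \ref{sec_plus}. Section \ref{sec_minus} treats the remaining exponents and proves the main theorem. Section \ref{sec_con} states what remains open.

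%===========================================================================
\section{Preliminaries}\label{sec_pre}

Throughout, $n=2k\geq4$, $q=2^k$, $N=2^n-1$ and $e=\gcd(d,N)$. All implied constants are absolute.

\subsection{Binary Weights}

Let $\wt_l(j)$ be the Hamming weight of the least nonnegative residue of $j$ modulo $2^l-1$, and let $\wt=\wt_n$. Write $\{x\}$ for the fractional part of $x$. The following facts are standard.
\begin{itemize}
\item[(W1)] $\wt_l(j)=\sum_{a=0}^{l-1}\{2^aj/(2^l-1)\}$. In particular $\wt_l(2j)=\wt_l(j)$, and $\wt_l(j)+\wt_l(-j)=l$ if $j\not\equiv0\pmod{2^l-1}$.
\item[(W2)] If $j$ is congruent modulo $2^l-1$ to a sum of $r$ powers of $2$, then $\wt_l(j)\leq r$. Equality requires the $r$ exponents to be distinct modulo $l$.
\item[(W3)] $\wt((q+1)j)=2\,\wt_k(j)$.
\end{itemize}

\subsection{Bent Components of Monomials}

Let $0<d<N$ and $f_\alpha(x)=Tr(\alpha x^d)$. Put
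$$\mathcal S_d=\{\alpha\in\F_{2^n}\mid f_\alpha\mbox{ is not bent}\},\qquad \delta_d=\frac{|\mathcal S_d|-1}{N}.$$
The substitution $x\mapsto cx$ shows that $\mathcal S_d\setminus\{0\}$ is a union of cosets of the group of nonzero $e$-th powers. The number of these cosets is $e\delta_d$. Since $|\mathcal S_d|\geq2^k$ by \cite{PPMB18}, we have
\begin{equation}\label{eq_trivial}
\delta_d\geq1/e.
\end{equation}

\begin{lemma}[\cite{Leander06}]\label{lem_leander}
1) If $x^d$ has a bent component, then $e\mid q+1$ or $e\mid q-1$.

2) If $2g\mid n$ and $d=2^g+1$, then $\mathcal S_d$ is the set of $d$-th powers. Thus $\delta_d=1/(2^g+1)$.
\end{lemma}

\subsection{Gauss Sums and Stickelberger's Theorem}

Let $R$ be the ring of integers of the unramified extension of $\mathbb Q_2$ of degree $n$, so that $R/2R=\F_{2^n}$. Let $\omega:\F_{2^n}^*\to R$ be the Teichm\"uller character, and put $G_j=\sum_{x\neq0}(-1)^{Tr(x)}\omega^{-j}(x)$. Then $G_0=-1$, and Stickelberger's theorem \cite{Lang78} states that
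\begin{equation}\label{eq_stick}
G_j\equiv2^{\wt(j)}\pmod{2^{\wt(j)+1}R}.
\end{equation}
For $x\neq0$ we have $(-1)^{Tr(x)}=\frac1N\sum_{j\bmod N}G_j\omega^j(x)$. Substituting this into the definition of $\widehat{f_\alpha}$ gives, for $\alpha\neq0$ and $\mu\not\equiv0\pmod N$,
\begin{align}
\sum_{\lambda\neq0}\widehat{f_\alpha}(\lambda)\,\omega^{-\mu}(\lambda)&=G_\mu\sum_{j:\ jd\equiv-\mu}G_j\,\omega^j(\alpha),\label{eq_mellin}\\
\widehat{f_\alpha}(0)&=\sum_{j\not\equiv0:\ jd\equiv0}G_j\,\omega^j(\alpha).\label{eq_zero}
\end{align}
Here $j$ and the congruences are taken modulo $N$.

\subsection{Two Classical Inequalities}

The first is the minimum distance of Reed--Muller codes \cite{MS77}, applied to a nonzero coordinate function.

\begin{lemma}\label{lem_rm}
A nonzero polynomial over $\F_{q}$ of degree less than $q$, all of whose exponents have Hamming weight at most $\theta$, is nonzero at $2^{k-\theta}$ or more points of $\F_q$.
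\end{lemma}

Let $\T=\mathbb R/\Z$. An {\em arc} is the image in $\T$ of an interval of length at most $1$, and $|I|$ is the length of the arc $I$. For odd $e$, let $Z_e=\frac1e\Z/\Z\subset\T$. Multiplication by $2$ permutes $Z_e$.

\begin{lemma}[Erd\H os--Tur\'an, see \cite{KN74}]\label{lem_et}
For $z_1,\ldots,z_M\in\T$, an arc $J$ and an integer $V\geq1$,
$$\frac{\#\{l\mid z_l\in J\}}{M}=|J|+O\Bigl(\frac1V+\sum_{v=1}^V\frac1{vM}\Bigl|\sum_{l=1}^M\exp(2\pi \mathrm{i}vz_l)\Bigr|\Bigr).$$
\end{lemma}

%===========================================================================
\section{Critical Cosets and Carries}\label{sec_tools}

\subsection{Leaders of Critical Cosets}

The residues $j'$ with $j'd\equiv jd\pmod N$ form the coset
$$\mathcal C(j)=\{j+zN\mid z\in Z_e\}.$$
Let $\theta(j)$ be the least weight in $\mathcal C(j)$. The elements of $\mathcal C(j)$ of weight $\theta(j)$ are its {\em leaders}.

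\begin{definition}
The coset $\mathcal C(j)$ is {\em critical} if $jd\not\equiv0\pmod N$ and $\theta(j)+\wt(-jd)\leq k$. The exponent $d$ is {\em $\delta$-dense} modulo $N$ if, for every critical coset $\mathcal C(j)$, every integer $a$ and every open arc $I$ with $|I|>\delta$, there is a leader $j+zN$ with $2^az\in I$.
\end{definition}

These notions do not change when $d$ is replaced by $2d$. A $\delta$-dense exponent is $\delta'$-dense for all $\delta'\geq\delta$.

\begin{lemma}\label{lem_dense}
Every exponent $d$ is $\delta_d$-dense.
\end{lemma}
{\bf Proof. }Let $\mathcal C(j)$ be critical, and put $\mu=-jd$. Let $c_i=1$ if $j+iN/e$ is a leader and $c_i=0$ otherwise, and put $p(x)=\sum_{i=0}^{e-1}c_ix^i\in\F_2[x]$.

Suppose that $f_\alpha$ is bent. All values of $\widehat{f_\alpha}$ are congruent to $2^k$ modulo $2^{k+1}$, and $\sum_{\lambda\neq0}\omega^{-\mu}(\lambda)=0$. So the left side of (\ref{eq_mellin}) is divisible by $2^{k+1}$. Divide (\ref{eq_mellin}) by $2^{\theta(j)+\wt(\mu)}$ and reduce modulo $2$. By (\ref{eq_stick}), we get $\alpha^jp(\alpha^{N/e})=0$.

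Hence the set $\Sigma$ of $e$-th roots of unity $\beta\in\F_{2^n}$ with $p(\beta)\neq0$ has at most $\sigma=e\delta_d$ elements. Since $e$ is odd, Fourier inversion gives $c_i=\sum_{\beta\in\Sigma}p(\beta)\beta^{-i}$. In particular, $\Sigma$ is not empty.

We finish with the argument for the BCH bound. An open arc $I$ with $|I|>\sigma/e$ contains $\sigma$ consecutive points $(i_0+l)/e$, $0\leq l<\sigma$. Let $u$ be the inverse of $2^a$ modulo $e$. If no leader satisfies $2^az\in I$, then
$$\sum_{\beta\in\Sigma}p(\beta)\beta^{-ui_0}(\beta^{-u})^l=0,\qquad 0\leq l<\sigma.$$
The elements $\beta^{-u}$ are distinct, so this Vandermonde system forces $p(\beta)=0$ on $\Sigma$. This is a contradiction.\done

\begin{lemma}\label{lem_descent}
Let $k$ be even and $e\mid q-1$. If $d$ is $\delta$-dense modulo $N$, then it is $\delta$-dense modulo $q-1$. If there is no critical coset modulo $N$, then there is none modulo $q-1$.
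\end{lemma}
{\bf Proof. }We have $\gcd(d,q-1)=e$. Multiplication by $q+1$ maps $j+z(q-1)$ to $(q+1)j+zN$, and it doubles weights by (W3). So it maps critical cosets modulo $q-1$ onto critical cosets modulo $N$, and leaders onto leaders.\done

\subsection{Carries}\label{sub_carries}

In this subsection, $Q=2^g$, $n=2tg$, and $j\not\equiv0\pmod{Q-1}$. For indices $a$ modulo $n$, put
$$x_a=\{2^aj/N\},\qquad m_a=\{2^aj/(Q-1)\}\in(0,1).$$
The residue of $j$ modulo $Q-1$ has both a digit $0$ and a digit $1$. So some $m_a$ is less than $1/2$, and some $m_a$ is greater than $1/2$. For $z\in\T$, define
$$\kappa_a(z)=\sum_{i=0}^{2t-1}\{x_{a+gi}+(-1)^iz\}-m_a.$$
The sum lies in $[0,2t)$ and is congruent to $m_a$ modulo $1$. Hence $\kappa_a$ takes values in $\{0,1,\ldots,2t-1\}$, and $\int_\T\kappa_a=t-m_a$. It is constant on every open arc that avoids the {\em break points} $(-1)^{i+1}x_{a+gi}$. If $t=1$, then $\kappa_a$ is the indicator function of the arc $\{x_a+z\}>m_a$, which has length $1-m_a$.

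From $\{u\}+\{u+\frac12\}=\{2u\}+\frac12$, we get
\begin{equation}\label{eq_double}
\kappa_a(z)+\kappa_a(z+\tfrac12)=\kappa_{a+1}(2z)+t-\lfloor2m_a\rfloor.
\end{equation}
Let $z\in Z_{Q+1}$. Then $Qz=-z$, so $\kappa_a(2^az)$ depends only on $a$ modulo $g$, and (W1) gives
\begin{equation}\label{eq_weight}
\wt(j+zN)=\wt_g(j)+\sum_{a\bmod g}\kappa_a(2^az).
\end{equation}
Thus the $\kappa_a$ count the carries that occur when the $2t$ base-$Q$ digits of $j+zN$ are added modulo $Q-1$.

\begin{lemma}\label{lem_path}
Let $L\geq1$, let $b$ be an index, and put $a=b-L+1$.

1) If $m_b<1/2$, there is an open arc $I$ with $|I|>2^{-L}/(2t^2)$ such that $\kappa_{a+l}(2^lz)\geq t$ for all $z\in I$ and $0\leq l<L$.

2) If $m_b>1/2$, the same holds with $\kappa_{a+l}(2^lz)\leq t-1$.
\end{lemma}
{\bf Proof. }Let $p$ be the measure of the set on which $\kappa_b$ satisfies the required inequality. In case 1), $t-m_b\leq t-1+tp$. In case 2), $t-m_b\geq t(1-p)$. In both cases $p>1/(2t)$. There are at most $2t$ break points. So the inequality holds on an open arc of length greater than $1/(4t^2)$ which contains no break point of $\kappa_b$.

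Suppose that $\kappa_{i+1}$ satisfies the inequality on an open arc $J$ which contains none of its break points. The preimage of $J$ under $z\mapsto2z$ consists of two arcs $J'$ and $J'+\frac12$, each of length $|J|/2$. Doubling maps break points of $\kappa_i$ to break points of $\kappa_{i+1}$. So neither arc contains a break point of $\kappa_i$, and $\kappa_i$ is constant on each. By (\ref{eq_double}), the two values have sum at least $2t-1$ in case 1), and at most $2t-1$ in case 2). Hence $\kappa_i$ satisfies the inequality on one of the two arcs. After $L-1$ such steps we obtain $I$.\done

\begin{corollary}\label{cor_theta}
Suppose that $e\mid Q+1$, that $1\leq L\leq g$, and that $d$ is $\delta$-dense with $\delta\leq2^{-L}/(2t^2)$. Then every critical coset $\mathcal C(j)$ with $j\not\equiv0\pmod{Q-1}$ satisfies
$$\theta(j)\geq\wt_g(j)+tL.$$
\end{corollary}
{\bf Proof. }Take $a$ and $I$ from Lemma \ref{lem_path} 1). There is a leader $j+zN$ with $2^az\in I$. Apply (\ref{eq_weight}) to it.\done

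\subsection{Equidistribution}

Put $\eta=2^{-0.001k}$. We call a divisor $e$ of $q\pm1$ {\em exceptional} if $e\mid q-1$, $k$ is even, and $e$ divides $v(2^{k/2}+1)$ or $v(2^{k/2}-1)$ for some $1\leq v\leq2^{0.001k}$. The symbols $\Pr$ and $\E$ refer to a uniformly random $z\in Z_e$.

\begin{lemma}\label{lem_equi}
Let $k$ be sufficiently large, and let $e\geq2^{0.46k}$ be a divisor of $q+1$ or $q-1$ which is not exceptional. Let $I$ and $J$ be arcs.

1) If $|I|\geq2^{-0.182k}$ and $0.185k<r<0.999k$, then
$$\Pr(2^rz\in J\mid z\in I)=|J|+O(\eta).$$

2) If $0\leq r\leq k/2$, then
$$\Pr(z\in I,\ 2^rz\in J)=\int_\T1_I(x)1_J(2^rx)\,dx+O(\eta).$$
\end{lemma}
{\bf Proof. }Write $2^k\equiv\varepsilon\pmod e$ with $\varepsilon=\pm1$. Let $0.185k<r<0.999k$. We first show that the congruence
$$v2^r\equiv u\pmod e,\qquad1\leq v\leq2^{0.001k},\quad|u|\leq2^{0.185k},$$
has no solution. Note that two integers which are congruent modulo $e$ and have absolute value at most $2^{0.459k}$ are equal. There are three cases.

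(1) $r\leq0.458k$. Then $u=v2^r>2^{0.185k}$, which is impossible.

(2) $r\geq0.726k$. Then $\varepsilon v\equiv u2^{k-r}$, and this is an equality. So $v\geq2^{k-r}>2^{0.001k}$, which is impossible.

(3) $0.458k<r<0.726k$. Squaring gives $\varepsilon v^22^{2r-k}\equiv u^2$ if $2r\geq k$, and $\varepsilon v^2\equiv u^22^{k-2r}$ if $2r<k$. In either case both sides have absolute value at most $2^{0.454k}$. Hence $u^2=\varepsilon v^22^{2r-k}$. It follows that $\varepsilon=1$, $k$ is even, and $u=\pm v2^{r-k/2}$. The original congruence now gives $e\mid v(2^{k/2}\mp1)$. So $e$ is exceptional, a contradiction.

Therefore, for $1\leq v\leq2^{0.001k}$, the distance from $v2^r/e$ to the nearest integer exceeds $2^{0.185k}/e$. In 1), the set $I\cap Z_e$ consists of $M\geq e|I|/2$ consecutive points. Summing a geometric series, we get
$$\frac1M\Bigl|\sum_{z\in I\cap Z_e}\exp(2\pi \mathrm{i}v2^rz)\Bigr|\leq\frac{e}{2M\,2^{0.185k}}\leq2^{-0.003k}.$$
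Now 1) follows from Lemma \ref{lem_et} with $V=\lfloor2^{0.001k}\rfloor$.

For 2), suppose first that $r\leq0.4k$. The set of $x\in I$ with $2^rx\in J$ is a union of $O(2^r)$ arcs, so the error is $O(2^r/e)=O(\eta)$. Now let $r>0.4k$. If $|I|<2^{-0.182k}$, both sides are $O(\eta)$. Otherwise we use 1), the estimate $\Pr(z\in I)=|I|+O(1/e)$, and
\begin{equation}\label{eq_mix}
\int_\T1_I(x)1_J(2^rx)\,dx=|I||J|+O(2^{-r}).
\end{equation}
\done

%===========================================================================
\section{The Case $e\mid2^k+1$}\label{sec_plus}

The aim of this section is the following proposition. It is stated in terms of density because we shall also apply it modulo $2^{n/2}-1$.

\begin{proposition}\label{prop_plus}
Let $k$ be sufficiently large. If $e\mid q+1$, $e\geq2^{0.46k}$ and $d$ is $2^{-0.46k}$-dense, then $d\sim q+1$.
\end{proposition}

In Lemmas \ref{lem_noncritical} and \ref{lem_w} we assume the hypotheses of the proposition. Then $e$ is not exceptional, and $d$ has an inverse $d'$ modulo $q-1$. Put
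$$w=\wt_k(d'),\qquad j=-(q+1)d'.$$
We have $1\leq w\leq k-1$. Also $-jd\equiv q+1\pmod N$, which has weight $2$. We use Subsection \ref{sub_carries} for this $j$, with $g=k$ and $t=1$. Put
$$y_a=1-m_a=\{2^{a+1}d'/(q-1)\},\qquad\gamma_a=\lfloor2y_a\rfloor.$$
The $\gamma_a$ are the binary digits of $d'$, read cyclically. They satisfy
$$2y_a=\gamma_a+y_{a+1},\qquad\sum_{a\bmod k}y_a=\sum_{a\bmod k}\gamma_a=w.$$
For $z\in Z_e$, let $X_a=\kappa_a(2^az)\in\{0,1\}$ and $c(z)=\sum_{a\bmod k}X_a$. Since $\wt_k(j)=k-w$ and $\wt(j)=2(k-w)$, equation (\ref{eq_weight}) gives
\begin{equation}\label{eq_c}
\wt(j+zN)=k-w+c(z),\qquad c(0)=k-w.
\end{equation}

\begin{lemma}\label{lem_noncritical}
We have $c(z)\geq w-1$ for all $z\in Z_e$.
\end{lemma}
{\bf Proof. }Suppose not. Then $\theta(j)\leq k-2$ by (\ref{eq_c}), so $\mathcal C(j)$ is critical. Corollary \ref{cor_theta} with $L=\lfloor0.46k\rfloor-1$ gives
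\begin{equation}\label{eq_many}
c(z)\geq0.46k-2\quad\mbox{for all }z\in Z_e.
\end{equation}
Taking $z=0$, we get $w\leq0.54k+2$.

Let $\ell=\lfloor0.18k\rfloor$. Some block of $\ell-1$ consecutive digits $\gamma_i$ has sum at least $(\ell-1)w/k$. If the digit following the block is $1$, moving the block one step forward does not decrease its sum. So we may assume that the block is $\gamma_a,\ldots,\gamma_{b-1}$, where $b=a+\ell-1$ and $\gamma_b=0$. Then $m_b>1/2$, and
$$\sum_{i=a}^{b}y_i=\sum_{i=a}^b\gamma_i+y_{b+1}-y_a\geq0.18w-O(1).$$

By Lemma \ref{lem_path} 2), there is an arc $I$ with $|I|>2^{-\ell-1}\geq2^{-0.182k}$ such that $X_a=\cdots=X_b=0$ whenever $2^az\in I$. Average $c(z)=\sum_{r=0}^{k-1}X_{a+r}$ over these $z$. The terms with $r<\ell$ vanish. A term with $0.185k<r<0.999k$ has average $y_{a+r}+O(\eta)$ by Lemma \ref{lem_equi} 1). There are $0.006k+O(1)$ other terms. Hence the average is at most
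$$0.82w+0.006k+O(1)\leq0.449k+O(1).$$
This contradicts (\ref{eq_many}).\done

\begin{lemma}\label{lem_w}
We have $w=1$.
\end{lemma}
{\bf Proof. }Put $\phi_a=\kappa_a-y_a$. Since $1-\lfloor2m_a\rfloor=\gamma_a$, equation (\ref{eq_double}) becomes $\phi_a(x)+\phi_a(x+\frac12)=\phi_{a+1}(2x)$. By induction on $r\geq0$,
$$\int_\T\phi_a(x)\phi_{a+r}(2^rx)\,dx=2^{-r}\int_\T\phi_{a+r}^2=2^{-r}y_{a+r}(1-y_{a+r}).$$
Lemma \ref{lem_equi} 2) now gives $\E[X_a]=y_a+O(\eta)$ and
$$\E[X_aX_{a+r}]=y_ay_{a+r}+2^{-r}y_{a+r}(1-y_{a+r})+O(\eta),\qquad0\leq r\leq k/2.$$

Fix $a$, and write $c=\sum_{0\leq r\leq k/2}X_{a-r}+\sum_{0<r<k/2}X_{a+r}$. The middle terms in the last display are nonnegative, and we keep only those that come from the first sum. This gives
$$\E[cX_a]\geq wy_a+2y_a(1-y_a)-O(k\eta).$$
Also $\E[c]=w+O(k\eta)$. Together with Lemma \ref{lem_noncritical}, we obtain
\begin{equation}\label{eq_key}
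0\leq\E\bigl[(c-w+1)(1-X_a)\bigr]\leq(1-y_a)(1-2y_a)+O(k\eta).
\end{equation}

If $(\gamma_a,\gamma_{a+1},\gamma_{a+2})=(1,1,0)$, then $3/4<y_a<7/8$. The right side of (\ref{eq_key}) is then at most $-1/16+o(1)$, which is impossible. Since some digit is $0$, no two consecutive digits are $1$.

Now let $\gamma_a=1$. Then $1/2<y_a<3/4$ and $2y_a-1=y_{a+1}$. So (\ref{eq_key}) yields
\begin{equation}\label{eq_tight}
y_{a+1}=O(k\eta),\qquad\E\bigl[(c-w+1)(1-X_a)\bigr]=O(k\eta).
\end{equation}
By the first estimate, every digit $1$ is followed by at least $0.0009k$ zeros. In particular, $w\leq1112$.

Suppose that $w\geq2$. Choose $a\not\equiv b\pmod k$ with $\gamma_a=\gamma_b=1$, and put $a'=b-w+1$. We have $m_b<1/2$. By Lemma \ref{lem_path} 1) with $L=w$, there is an arc $I$ with $|I|>2^{-w-1}$ such that $c(z)\geq w$ whenever $2^{a'}z\in I$. The cyclic distance modulo $k$ between $a$ and $a'$ is at least $0.0009k-w$. So Lemma \ref{lem_equi} 2) and (\ref{eq_mix}) give
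$$\Pr(2^{a'}z\in I,\ X_a=0)=|I|(1-y_a)+o(1)\geq2^{-w-3}-o(1).$$
The function $(c-w+1)(1-X_a)$ is at least $1$ on this event, and it is nonnegative everywhere. Since $w$ is bounded, this contradicts the second estimate in (\ref{eq_tight}).\done

\medskip
It remains to treat Niho exponents. Budaghyan, Kholosha, Carlet and Helleseth have shown that the only bent monomial with a Niho exponent is the quadratic one \cite{BKCH16}. We need a version under the hypothesis of density, and we prove it directly.

\begin{lemma}\label{lem_niho}
Suppose that $e\mid q+1$, $e>1$ and $d\equiv1\pmod{q-1}$. If $d$ is $\delta$-dense for some $\delta<1$, then $e=q+1$.
\end{lemma}
{\bf Proof. }Suppose that $h=(q+1)/e>1$, and define $L$ by $2^L<h<2^{L+1}$. Then $1\leq L<k$ and $e<2^{k-L}$. As $d/e$ is invertible modulo $h$, there is an integer $u$ with
$$ud\equiv-2^Le\pmod{q+1},\qquad0<|u|<h/2<2^L.$$
Write $u=2^au'$ with $u'$ odd. Then $a<L$ and $|u'|<2^{L-a}$.

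Every odd integer of absolute value less than $2^l$ has a unique expression $\sum_{i=0}^{l-1}\pm2^i$. So we can write
$$u=\sum_{i=a}^{L-1}\pm2^i,\qquad2^Le=\sum_{i=L}^{k+a-1}\pm2^i.$$
Replace each term $-2^i$ by $q2^i$, and call the resulting sums $j$ and $\mu$. Modulo $q+1$, we have $j\equiv u$ and $\mu\equiv2^Le$. Modulo $q-1$, we have $j\equiv2^L-2^a\equiv-\mu\not\equiv0$. Hence $-jd\equiv\mu\not\equiv0\pmod N$. Since $\wt(j)\leq L-a$ and $\wt(\mu)\leq k+a-L$, the coset $\mathcal C(j)$ is critical.

The elements of $\mathcal C(j)$ are congruent to $j$ modulo $N/e=(q-1)h$. By (W2), $\theta(j)=L-a$, and every leader is a sum of one term $2^i$ or $q2^i$ for each $a\leq i<L$. Modulo $q+1$, such a sum equals $2^au''$ with $u''$ odd and $|u''|<2^{L-a}$, and it is determined by $u''$. We have $u''\equiv u'\pmod{2h}$ and $|u''-u'|<2^{L+1}<2h$. So $u''=u'$.

Thus $\mathcal C(j)$ has only one leader. The complement of a point is an open arc of length $1>\delta$, so this contradicts density.\done

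\medskip
{\bf Proof of Proposition \ref{prop_plus}. }By Lemma \ref{lem_w}, after multiplying $d$ by a power of $2$ we may assume that $d\equiv1\pmod{q-1}$. Lemma \ref{lem_niho} gives $q+1\mid d$. Hence $2d\equiv q+1\pmod N$.\done

%===========================================================================
\section{The Case $e\mid2^k-1$ and the Main Theorem}\label{sec_minus}

For $e\mid q-1$ with $e>1$, put
$$\theta_0=\min_{0<i<e}\wt_k\bigl(i(q-1)/e\bigr).$$

\begin{lemma}\label{lem_theta0}
If $\theta_0<k/2$, then $\delta_d>2^{-\theta_0}$.
\end{lemma}
{\bf Proof. }Let $P(x)$ be the sum of the monomials $x^{i(q-1)/e}$, $0<i<e$, whose exponent has weight $\theta_0$. The indices in (\ref{eq_zero}) are $j=(q+1)\cdot i(q-1)/e$. By (W3) and (\ref{eq_stick}), $2^{2\theta_0}$ divides $\widehat{f_\alpha}(0)$, and the quotient reduces to $P(\alpha^{q+1})$ modulo $2$. As $2\theta_0<k$, the function $f_\alpha$ is not bent when $P(\alpha^{q+1})\neq0$.

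By Lemma \ref{lem_rm}, $P$ is nonzero at $2^{k-\theta_0}$ or more points of $\F_q^*$. Each of them equals $\alpha^{q+1}$ for $q+1$ values of $\alpha$. Hence $|\mathcal S_d|-1\geq(q+1)2^{k-\theta_0}>2^{-\theta_0}N$.\done

\begin{lemma}\label{lem_semiprimitive}
Let $k$ be sufficiently large. If $e\mid q-1$ and $\delta_d\leq2^{-0.46k}$, then $k$ is even and $e\mid2^{k/2}+1$.
\end{lemma}
{\bf Proof. }We have $e\geq2^{0.46k}$ by (\ref{eq_trivial}), and $\theta_0\geq0.46k$ by Lemma \ref{lem_theta0}.

Suppose that $e$ is not exceptional. For $z\in Z_e$, the weight $\wt_k(z(q-1))$ is the number of $0\leq r<k$ with $\{2^rz\}\geq1/2$. Let $\ell=\lfloor0.18k\rfloor$, and average this weight over the $z$ in the arc $(0,2^{-\ell})$. No $r<\ell$ contributes. Each $r$ with $0.185k<r<0.999k$ contributes $1/2+O(\eta)$ by Lemma \ref{lem_equi} 1). There are $0.006k+O(1)$ other values of $r$. So $\theta_0\leq0.413k+O(1)$, a contradiction.

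Hence $e$ is exceptional. Write $k=2g$, $Q=2^g$ and $e_\pm=\gcd(e,Q\pm1)$. Then $e=e_+e_-$, and one of the two factors is at most $2^{0.001k}$. So the other is at least $Q^{0.918}$. There are two cases.

1) $e_-\geq Q^{0.918}$. Then $(q-1)/e_-$ is $Q+1$ times an integer less than $Q^{0.082}$. Its weight is at most $0.082k+2$, a contradiction.

2) $e_+\geq Q^{0.918}$. Suppose that $e_->1$, and let $j=\pm(q-1)/e_-$. Then $j\not\equiv0\pmod{Q-1}$, and we can choose the sign so that $\wt_g(j)\leq g/2$. Apply Lemma \ref{lem_path} 2) modulo $Q^2-1$, with $t=1$ and $L=\lfloor0.9g\rfloor$. The arc that it provides is longer than $1/e_+$, so it meets $Z_{e_+}$. By (\ref{eq_weight}), some $z\in Z_{e_+}$ satisfies
$$\wt_k\bigl(j+z(q-1)\bigr)\leq g/2+g-L\leq0.3k+1.$$
The residue $j+z(q-1)$ is a nonzero multiple of $(q-1)/e$ modulo $q-1$. This again contradicts $\theta_0\geq0.46k$. Therefore $e_-=1$ and $e\mid Q+1$.\done

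\medskip
The next lemma identifies the second extremal exponent.

\begin{lemma}\label{lem_gold}
Let $k=2g\geq4$ and $Q=2^g$. Suppose that $e=Q+1$ and $d\equiv Q+1\pmod{q-1}$. If no coset $\mathcal C(j)$ with $j\equiv-1$ or $-2\pmod{Q-1}$ is critical, then $d\sim Q+1$.
\end{lemma}
{\bf Proof. }Modulo $q+1$, the exponent $d$ has an inverse $y$, and $Q^2\equiv-1$. For two residues modulo $q+1$, write $a\approx b$ if $a\equiv Q^ib$ for some $i$.

Let $\mu=(Q+1)\nu$. Then $Q\mu\equiv\mu\pmod{q-1}$. Hence, if
\begin{equation}\label{eq_test}
j\equiv-\nu\pmod{Q-1}\qquad\mbox{and}\qquad j\approx\mu y,
\end{equation}
then $-jd\equiv Q^i\mu\pmod N$ for some $i$, and so $\wt(-jd)=\wt(\mu)$.

Every residue modulo $q+1$ has the form $u+vQ$ with $|u|,|v|\leq Q/2$. Multiplication by $Q$ replaces $(u,v)$ by $(-v,u)$. So we may write $y\approx u+vQ$ with $0\leq u,v\leq Q/2$.

Suppose that $u,v\leq Q/2-1$, and put
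$$j=(Q/2-1-u)+(Q/2-1-v)Q^2+(u+v)Q^3.$$
Then $j\equiv Q-2\pmod{Q-1}$, and $j\equiv-(1+Q)(u+vQ)\pmod{q+1}$. So (\ref{eq_test}) holds with $\nu=1$, and $\wt(-jd)=2$. Moreover,
$$\wt(j)=2(g-1)-\wt(u)-\wt(v)+\wt(u+v)\leq k-2.$$
Thus $\mathcal C(j)$ is critical, a contradiction.

Hence $u=Q/2$ or $v=Q/2$. Accordingly, $2y\approx2v+1$ or $2y\approx2u-1$. In either case $2y\approx s$ for an odd integer $s$ with $1\leq s\leq Q+1$.

Suppose that $s\leq Q-3$, and put
$$j=\frac{Q-3+s}2+\frac{Q-3-s}2\,Q^2.$$
Take $\nu=Q+1$. Then $\mu=Q^2+2Q+1$ has weight $3$, and $\mu\approx2$. We have $j\equiv-2\pmod{Q-1}$ and $j\equiv s\pmod{q+1}$, so (\ref{eq_test}) holds. The two digits of $j$ are at most $Q-3$ and $Q/2-2$. So $\wt(j)\leq(g-1)+(g-2)=k-3$, and $\mathcal C(j)$ is critical. This is again a contradiction.

Therefore $s=Q\pm1\approx Q+1$. Since $(Q+1)^2\approx2$, the relation $2y\approx Q+1$ gives $d\equiv Q^i(Q+1)\pmod{q+1}$ for some $i$. The same congruence holds modulo $q-1$, and hence modulo $N$.\done

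\begin{theorem}\label{thm_alln}
Let $n=2k\geq4$, $0<d<2^n-1$ and $\gcd(d,2^k+1)=1$. Then
$$|\mathcal S_d|\geq2^{3n/4}-2^{n/2}+2^{n/4},$$
with equality if and only if $4\mid n$ and $d\sim2^{n/4}+1$.
\end{theorem}
{\bf Proof. }The inequality says that $\delta_d\geq1/(\sqrt q+1)$. By Lemma \ref{lem_leander} 2), equality holds when $4\mid n$ and $d\sim2^{n/4}+1$. We have $e\mid q-1$, and there are three cases.

1) $e<\sqrt q+1$. The strict inequality follows from (\ref{eq_trivial}).

2) $e>\sqrt q+1$. Then $2^{\theta_0}-1\leq(q-1)/e<\sqrt q-1$, so $\theta_0<k/2$. Lemma \ref{lem_theta0} gives $\delta_d>1/\sqrt q$.

3) $e=Q+1$, where $k=2g$ and $Q=2^g$. The inequality is (\ref{eq_trivial}). Suppose that $\delta_d=1/e$. If $g=1$, then $d\in\{3,6,9,12\}$ and we are done. So let $g\geq2$.

By Lemma \ref{lem_dense}, applied to open arcs of length $2/e$, every element of a critical coset is a leader. So all its elements have weight at most $k-1$. On the other hand, $\sum_{z\in Z_e}\{x+z\}=\{ex\}+(e-1)/2$ for every $x$. By (W1), the average weight in any coset is therefore at least $k-k/e$, and this exceeds $k-1$. Hence there is no critical coset modulo $N$. By Lemma \ref{lem_descent}, there is none modulo $Q^2-1$.

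We now argue as in \cite{HWXL21}. Write $d=(Q+1)s$. Then $\gcd(s,Q-1)=1$, and we choose $0<j<Q-1$ with $js\equiv-1\pmod{Q-1}$. We have $-jd\equiv Q+1\pmod{Q^2-1}$, and the coset of $j$ is not critical. So $\wt_g(j)+2>g$, that is, $\wt_g(-j)=1$. Thus $s$ is a power of $2$ modulo $Q-1$. After multiplying $d$ by a power of $2$, we have $d\equiv Q+1\pmod{q-1}$. Lemma \ref{lem_gold} completes the proof.\done

\begin{theorem}\label{thm_main}
There is an effective constant $n_0$ with the following property. Let $n\geq n_0$ be even and $0<d<2^n-1$. Then $x^d$ has at most $2^{0.77n}$ non-bent components over $\F_{2^n}$ if and only if $d\sim2^{n/2}+1$, or $4\mid n$ and $d\sim2^{n/4}+1$.
\end{theorem}
{\bf Proof. }By Lemma \ref{lem_leander} 2), these two exponents have $2^{n/2}$ and $2^{3n/4}-2^{n/2}+2^{n/4}$ non-bent components, respectively.

Conversely, suppose that $|\mathcal S_d|\leq2^{0.77n}$. Then $\delta_d\leq2^{-0.46k}$. So $e\geq2^{0.46k}$ by (\ref{eq_trivial}), and $d$ is $2^{-0.46k}$-dense by Lemma \ref{lem_dense}. By Lemma \ref{lem_leander} 1), there are two cases.

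1) $e\mid q+1$. Proposition \ref{prop_plus} gives $d\sim q+1$.

2) $e\mid q-1$. By Lemma \ref{lem_semiprimitive}, $k=2g$ and $e\mid Q+1$, where $Q=2^g$. We have $e\geq Q^{0.92}$. By Lemma \ref{lem_descent}, $d$ is $Q^{-0.92}$-dense modulo $Q^2-1$. So Proposition \ref{prop_plus} applies with $g$ in place of $k$. After multiplying $d$ by a power of $2$, we get $d\equiv Q+1\pmod{q-1}$. In particular, $e=Q+1$.

Suppose that a coset $\mathcal C(j)$ modulo $N$ with $j\equiv-1$ or $-2\pmod{Q-1}$ is critical. Corollary \ref{cor_theta} with $t=2$ and $L=\lceil g/2\rceil$ gives
$$\theta(j)\geq g-1+2L\geq k-1.$$
But $-jd$ is a nonzero multiple of $e$ modulo $N$, so it has weight at least $2$. This contradicts the definition of a critical coset. Hence Lemma \ref{lem_gold} applies, and $d\sim Q+1$.\done

\begin{corollary}\label{cor_second}
Let $n\geq n_0$ be even, $0<d<2^n-1$ and $d\not\sim2^{n/2}+1$. Then $x^d$ has at most
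$$2^n-2^{3n/4}+2^{n/2}-2^{n/4}$$
bent components, with equality if and only if $4\mid n$ and $d\sim2^{n/4}+1$. If $4\nmid n$, it has fewer than $2^n-2^{0.77n}$ bent components.
\end{corollary}

\begin{remark}
We do not expect the constant $0.77$ in Theorem \ref{thm_main} to be optimal, but it cannot be replaced by $5/6$. Indeed, if $6\mid n$, then $x^{2^{n/6}+1}$ has fewer than $2^{5n/6}$ non-bent components by Lemma \ref{lem_leander} 2).
\end{remark}

%===========================================================================
\section{Conclusion}\label{sec_con}

We have strengthened the theorem of Hu, Wang, Xie and Luo to a gap theorem. For large even $n$, at most two classes of monomials over $\F_{2^n}$ have $2^{0.77n}$ or fewer non-bent components, and both are Gold monomials. For large $n$ divisible by $4$, this determines the second largest number of bent components of a monomial, and the exponents that attain it.

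Two gaps remain. First, when $\gcd(d,2^n-1)$ divides $2^{n/2}+1$, our proof of the sharp bound needs $n$ to be large. Second, the method says nothing beyond (\ref{eq_trivial}) when $\gcd(d,2^n-1)$ is small. A positive answer to the following problem would determine the second largest number in every even dimension $n\geq4$, and the Kasami exponents show that its constant would be best possible.

\begin{openproblem}
Show that if $x^d$ has more than $\frac23(2^n-1)$ bent components over $\F_{2^n}$, then $d\sim2^i+1$ for some $i$.
\end{openproblem}

%===========================================================================
\end{document}
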